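\documentclass[10pt]{amsart}

\usepackage[a4paper,margin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\sg}{\sigma}
\newcommand{\Sg}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}

\numberwithin{equation}{section}

\begin{document}

\title[Stable regions in rotationally symmetric tori]{A short proof of the
classification of stable regions in rotationally symmetric tori with
decreasing Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stability, isoperimetric problem}
\subjclass[2020]{49Q20, 49Q10}

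\begin{abstract}
\noindent We give a short, self-contained proof of Ca\~nete's classification
of the stable regions in tori of revolution with a horizontal symmetry and
decreasing, possibly discontinuous, Gauss curvature. It uses no spectral
theory and no estimates of periods. The symmetry of the disks follows from one
integral identity for their vertical chords. The list obtained includes the
annuli bounded by helical geodesics, which are missing from the 2006
statement.
\end{abstract}

\maketitle

\thispagestyle{empty}
\section*{Introduction}

A region of a Riemannian surface is \emph{isoperimetric} if no region of the
same area has a shorter boundary. It is \emph{stable} if deformations
preserving its area cannot shorten its boundary to first or second order.
Isoperimetric regions are stable, so a list of the stable regions of a surface
reduces its isoperimetric problem to a comparison of candidates.

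For planes of revolution with decreasing curvature, the isoperimetric problem
was treated by Benjamini and Cao~\cite{bc} and by Morgan, Hutchings and
Howards~\cite{mhh}. Ritor\'e~\cite{ritore} solved it in several families of
surfaces of revolution through a study of their constant geodesic curvature
curves. Ca\~nete~\cite[Theorem~3.3]{canete} took this method to the tori with
a horizontal symmetry whose curvature decreases away from the longest
parallel, the standard tori of $\rr^3$ among them, and sorted their stable
regions into six types.

His proof, the only one we know of, draws on much of~\cite{ritore}: the
description of the curves and of when they close up, two estimates for the
period of unduloid type curves, and stability criteria for parallels. It
combines these with the spectral theory of the Jacobi operator and Courant's
nodal domain theorem. The delicate point is the symmetry of the disks,
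sketched in \cite[Lemma~1.10]{canete} after \cite[Lemmas~2.3
and~3.4]{ritore}. There a comparison lemma of Osserman~\cite{O} forces the
boundary to meet the longest or the shortest parallel, and a second comparison
is made after reflecting the curve.

In this note we prove the classification (Theorem~\ref{th:main}) directly from
the equations of the curves and the second variation formula. Two things make
the proof short. First, we use stability \emph{before} describing the curves.
One test function shows that if the height oscillates along a boundary
component, then it has a single maximum and a single minimum there, and all
other components are parallels. Embeddedness then gives the shape of the
component at once. Second, we study a disk through its vertical chords. If
$t_-(\theta)<t_+(\theta)$ are the heights of their ends, then
\[
\int\big(Q(t_+)-Q(t_-)\big)\,\mu\,d\theta=0,
\]
where $\mu$ is a positive weight and $Q$ increases and decreases with the
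curvature. Unless the curvature is constant on the disk, some chord must
therefore be bisected by the longest or the shortest parallel, and \emph{one
bisected chord makes the whole disk symmetric}. The argument is the same
wherever the disk lies, even if it meets both of these parallels.

The 2006 statement needs one correction. Each of these tori contains closed
geodesics winding in both directions, and the annuli between them are stable
(Lemma~\ref{le:transversal} and Remark~\ref{re:helix}). They must be added to
the vertical annuli in type~iv). The other five types, with all the conditions
attached to them, are obtained as stated in~\cite{canete}. Our references are
to the arXiv version of that paper. From memory, such curves appear in the
journal version under the name of helix type curves, and we claim no priority
for them.

Several of our tools are borrowed. The system~\eqref{eq:system}, its first
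integral and the stability conditions for parallels come from~\cite{ritore}.
So does the exclusion, by a test function, of the disks centered where the
curvature is least, and our function may well be the same as his. To the best
of our recollection, the linear equation~\eqref{eq:yz} is the one behind the
comparison arguments of that paper. Lemma~\ref{le:two} is the usual cutting
argument behind Courant's theorem. Comparing the two ends of parallel chords
is familiar from Alexandrov's reflection method and from the work of Li and
Nirenberg~\cite{ln}. Our contribution is the proof of Lemma~\ref{le:chords}
and the shorter route to the theorem.

Section~\ref{sec:prelim} fixes the notation and the basic formulas.
Section~\ref{sec:curves} deals with the boundary components along which the
height oscillates. The classification is proved in Section~\ref{sec:regions}.

\section{Preliminaries}
\label{sec:prelim}

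Let $M=\rr^2/(2\pi\zz\times 2t_0\zz)$, with coordinates $(\theta,t)$ and
metric
\[
dt^2+f(t)^2\,d\theta^2,
\]
where $f$ is positive, even, $2t_0$-periodic, $C^1$ and piecewise $C^2$. As
in~\cite{canete}, we assume that $M$ is not flat and that the Gauss curvature
$K=-f''/f$ is decreasing, not necessarily strictly, on $[0,t_0]$. At a jump,
$f''$ stands for the mean of its one-sided limits.

The curves $\theta=\text{const}$ are the \emph{vertical geodesics}. The
\emph{parallel} $\sph^1\times\{t\}$ has length $L=2\pi f$, and geodesic
curvature $h=f'/f$ with respect to $-\ptl_t$. We write
\[
Q=(f')^2-ff''=f^2\,(K+h^2),\qquad \rho(t)=\operatorname{dist}(t,2t_0\zz).
\]
A \emph{band} is a set $\sph^1\times[a,b]$, and $K$ or $Q$ is said to be
constant in it if it is constant on $(a,b)$. We need three properties of $M$.

\begin{itemize}
\item[(P1)] \emph{$K$ and $Q$ are decreasing functions of $\rho$, and are
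constant on the same intervals.} Indeed, $Q=(f')^2+f^2K$ gives $dQ=f^2\,dK$ as
Stieltjes measures.

\item[(P2)] \emph{$h<0$ on $(0,t_0)$ and $h>0$ on $(t_0,2t_0)$.} Since
$f'(0)=f'(t_0)=0$, we have $\int_0^{t_0}Kf=0$, so $K$ is positive near $0$ and
negative near $t_0$. Hence $f'(t)=-\int_0^tKf=\int_t^{t_0}Kf$ is negative for
$0<t<t_0$: use the first integral if $K(t)\geq0$, and the second otherwise.
Finally, $h$ is odd about $t_0$.

\item[(P3)] \emph{Two different parallels in $\{Q<0\}$ with the same value of
$|h|$ are symmetric about $t=t_0$.} By (P1), the subset of $[0,2t_0]$ where
$Q<0$ is an interval centered at $t_0$. On it $h$ is odd about $t_0$, and
strictly increasing because $h'=-Q/f^2$.
\end{itemize}
By (P2), $t=0$ is the \emph{longest parallel} and $t=t_0$ is the
\emph{shortest parallel}.

\subsection{Constant geodesic curvature curves}
Let $\ga(s)=(\theta(s),t(s))$ be parametrized by arc length, and let $\sg$ be
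the angle from $\ptl_t$ to $\dot\ga$. The curve has constant geodesic
curvature $H$ with respect to
$N=f^{-1}\cos\sg\,\ptl_\theta-\sin\sg\,\ptl_t$ exactly when
\begin{equation}
\label{eq:system}
\dot t=\cos\sg,\qquad \dot\theta=\frac{\sin\sg}{f},\qquad
\dot\sg=H-h\sin\sg.
\end{equation}
The right-hand sides are Lipschitz, so initial data determine the solution.
The reflections in the lines $\theta=\text{const}$, and in the lines $t=c$
with $c\in t_0\zz$, are isometries. Hence \emph{a solution meeting one of
these lines orthogonally is symmetric about it}.

Along $\ga$ we consider the Lipschitz functions
\[
u=f\cos\sg,\qquad w=f\sin\sg,\qquad y=\cos\sg,\qquad z=f'\sin\sg-Hf.
\]
Differentiating by means of \eqref{eq:system}, we get almost everywhere
\begin{align}
\label{eq:uw} \dot u&=f'-Hw, & \dot w&=Hu,\\
\label{eq:yz} \dot y&=z\,\dot\theta, & \dot z&=-Q\,y\,\dot\theta.
\end{align}
As $u=f\dot t$, the function $w-H\int_0^tf$ is constant along a lift of $\ga$
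to $\rr^2$. Where $u\neq0$ we may take $t$ as parameter, and then
\begin{equation}
\label{eq:G}
\frac{d\theta}{dt}=\operatorname{sign}(u)\,G(t,w),\qquad
G(t,w)=\frac{w}{f(t)\sqrt{f(t)^2-w^2}}.
\end{equation}
Note that $G$ is odd and strictly increasing in $w$.

If $u=\dot u=0$ at some point, then $\dot t=\dot\sg=0$ there, and $\ga$ is a
parallel by uniqueness. So a closed solution which is not a parallel is of one
of two kinds. We call it \emph{transversal} if $u$ has no zeros. Otherwise the
zeros of $u$ are simple, hence finite and even in number, and we call it
\emph{oscillating}. In both cases the curve meets the jumps of $K$ at only
finitely many points.

\subsection{Stability and the index form}
A \emph{region} is a compact subsurface $\Om\subset M$, possibly disconnected,
with nonempty $C^2$ boundary $\Sg$. It is \emph{stable} if $\Sg$ has constant
geodesic curvature $H$ with respect to the inner normal, and minimizes length
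to second order under area-preserving variations. The complement of $\Om$ (we
always mean its closure) is then stable too, with curvature $-H$. The
\emph{index form} is
\[
I(v_1,v_2)=\int_\Sg\big(\dot v_1\dot v_2-(K+H^2)\,v_1v_2\big)\,ds,
\qquad I(v)=I(v,v).
\]
The only consequence of stability that we use is the second variation
inequality
\begin{equation}
\label{eq:stable}
I(v)\geq0\quad\text{for every Lipschitz function $v$ with }\int_\Sg v\,ds=0.
\end{equation}
Test functions defined on a part of $\Sg$ are extended by zero. By
\eqref{eq:uw}, the \emph{Jacobi operator} $Jv=\ddot v+(K+H^2)\,v$ satisfies
\begin{equation}
\label{eq:J}
Ju=0,\qquad Jw=Hf'+Kw.
\end{equation}

\begin{remark}
Inequality \eqref{eq:stable} is classical for smooth metrics. For
completeness we check that it survives the jumps of $K$. By density we may
take $v\in C^1$. Move each $p\in\Sg$ to $p+(\eps v+\delta)N$, adding in the
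coordinates $(\theta,t)$. The area $A$ is a $C^2$ function of $(\eps,\delta)$,
so the implicit function theorem gives a $C^2$ function
$\delta(\eps)=O(\eps^2)$ keeping it constant. Let $P(\eps)$ be the resulting
length. Since $f'$ is Lipschitz and has one-sided derivatives everywhere,
dominated convergence shows that $\eps^{-2}(P(\eps)+P(-\eps)-2P(0))$ has a
limit $P''$, computed by differentiating twice under the integral sign with
our convention for $f''$. Stability gives $P''\geq0$.

Now mollify $f$ with even kernels, so that $f_n\to f$ in $C^1$ and
$f_n''\to f''$ boundedly at every point. Make the variation with the same $v$
and $\delta$, using the metric and the unit normal $N_n$ given by $f_n$. The
smooth second variation formula reads
\[
(P_n-HA_n)''(0)=\int_\Sg\Big(\Big(\frac{dv}{ds_n}\Big)^2-(K_n+H\kappa_n)\,v^2
-(\kappa_n-H)\langle Z_n,N_n\rangle\Big)\,ds_n,
\]
where the geodesic curvatures $\kappa_n$ tend uniformly to $H$ and the
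accelerations $Z_n$ are uniformly bounded. In the limit, $P''=I(v)$.
\end{remark}

\section{Stable unduloid and nodoid type curves}
\label{sec:curves}

Throughout this section, $\Sg$ is the boundary of a stable region and $C$ is
an oscillating component of $\Sg$.

\begin{lemma}
\label{le:two}
The function $u$ has exactly two zeros on $C$, and every other component of
$\Sg$ is a parallel contained in $\{Q<0\}$.
\end{lemma}

\begin{proof}
Let $A\subset C$ be a closed arc between consecutive zeros $p_1,p_2$ of $u$.
We claim that $I(v)>0$ for every Lipschitz $v\geq0$, $v\not\equiv0$, whose
support is disjoint from $A$. Choose a Lipschitz $\eta\geq0$, equal to $1$ on
$A$, with support disjoint from that of $v$, and put
$\phi=|u|\,\mathbf 1_A+\eps\eta$. Since $Ju=0$, integration by parts gives
\[
I(\phi)=-2\eps\,\big(|\dot u(p_1)|+|\dot u(p_2)|\big)+\eps^2I(\eta),
\]
which is negative for small $\eps>0$. With $\lambda=\int v\big/\!\int\phi>0$,
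inequality \eqref{eq:stable} gives
$0\leq I(v-\lambda\phi)=I(v)+\lambda^2I(\phi)$, and the claim follows.

If $u$ had four or more zeros on $C$, some closed arc $B$ between consecutive
zeros would be disjoint from $A$. This is impossible, since
$I(|u|\,\mathbf 1_B)=0$. For the same reason $u$ vanishes identically on every
other component $B$ of $\Sg$. So $B$ is a parallel, with $h^2=H^2$, and
$0<I(\mathbf 1_B)=-L\,(K+h^2)$.
\end{proof}

The shape of $C$ now follows from its embeddedness.

\begin{lemma}
\label{le:shape}
After a rotation of $M$, one of the following holds.
\begin{itemize}
\item[i)] $C$ is a graph over the circle of the variable $\theta$, and $u$
vanishes only at $\theta=0$ and $\theta=\pi$.
\item[ii)] $C$ bounds a disk
$D=\{|\theta|\leq\theta_1,\ t_-(|\theta|)\leq t\leq t_+(|\theta|)\}$, where
$0<\theta_1<\pi$, the functions $t_\pm$ are continuous,
$t_+(\theta_1)=t_-(\theta_1)$, and
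\begin{equation}
\label{eq:short}
0<t_+-t_-<2t_0\quad\text{on }[0,\theta_1).
\end{equation}
Moreover $u$ vanishes only where $\theta=0$, and $C$ has positive geodesic
curvature with respect to the inner normal of $D$.
\end{itemize}
\end{lemma}

We say that $C$ is of \emph{unduloid type} in the first case, and of
\emph{nodoid type} in the second.

\begin{proof}
Lift $C$ to a curve $\ga$ in $\rr^2$, with a local maximum of $t$ at $s=0$.
Rotating, and reversing the orientation if necessary, we may assume that
$\theta(0)=0$ and $\dot\theta(0)>0$. We keep this orientation, and the
corresponding sign of $H$, for the rest of the section. By symmetry,
$\ga(-s)=(-\theta(s),t(s))$.

Let $\ell$ be the first positive zero of $u$, so that $u<0$ on $(0,\ell)$. By
Lemma~\ref{le:two}, $\ga|_{[-\ell,\ell]}$ goes exactly once around $C$. Now
$\ga(s)$ and $\ga(-s)$ project to the same point of $M$ if and only if
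$\theta(s)\in\pi\zz$. Hence $0<\theta<\pi$ on $(0,\ell)$, and $\theta(\ell)$
is $\pi$ or $0$. By \eqref{eq:uw}, $w=f^2\dot\theta$ is monotone on
$[0,\ell]$, and $|w|=f\neq0$ at both ends.

If $\theta(\ell)=\pi$, then $w$ is positive at both ends, hence on all of
$[0,\ell]$. This gives i).

If $\theta(\ell)=0$, then $w(0)>0>w(\ell)$, so $H>0$ and $w$ decreases
strictly. Thus $\theta$ increases to some $\theta_1<\pi$ and then decreases to
$0$, and $\ga([0,\ell])$ consists of two graphs $t=t_\pm(\theta)$. The
difference $t_+-t_-$ is positive on $[0,\theta_1)$ and vanishes at $\theta_1$.
It never equals $2t_0$, because $C$ is embedded. This proves \eqref{eq:short},
and so $D$ projects injectively to $M$. At $s=0$ the normal $N=-\ptl_t$ points
into $D$.
\end{proof}

In each of the two cases we integrate a Wronskian of \eqref{eq:yz}.

\begin{lemma}
\label{le:unduloid}
If $C$ is of unduloid type, then either $Q-1$ takes both signs on $C$, or $C$
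lies in a band where $Q\equiv1$.
\end{lemma}

\begin{proof}
Regard $y$ and $z$ as functions of $\theta$. By \eqref{eq:yz},
\[
\int_0^\pi(1-Q)\,y\sin\theta\,d\theta
=\big[z\sin\theta-y\cos\theta\big]_0^\pi=0,
\]
and $y\sin\theta<0$ on $(0,\pi)$.
\end{proof}

We say that the disk $D$ of Lemma~\ref{le:shape} is \emph{centered} on the
parallel $t=c$ if $t_++t_-\equiv2c$. The next lemma is the main step.

\begin{lemma}
\label{le:chords}
If $C$ is of nodoid type, then $D$ is centered on the longest or on the
shortest parallel, or it lies in a band where $K$ is constant.
\end{lemma}

\begin{proof}
Let $y_\pm(\theta)$, $z_\pm(\theta)$ be the values of $y$, $z$ at the ends
$(\theta,t_\pm(\theta))$ of a vertical chord of $D$. The function
$y_+z_--y_-z_+$ vanishes at $\theta=0$, where $y_\pm=0$, and at
$\theta=\theta_1$, where the two ends coincide. Computing its derivative from
\eqref{eq:yz}, we obtain
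\begin{equation}
\label{eq:chords}
\int_0^{\theta_1}\big(Q(t_+)-Q(t_-)\big)\,y_+y_-\,d\theta=0,
\qquad\text{with } y_+y_->0\text{ on }(0,\theta_1).
\end{equation}

Suppose first that $\rho(t_+)\neq\rho(t_-)$ for all $\theta\in(0,\theta_1)$.
Then $\rho(t_+)-\rho(t_-)$ has a fixed sign, and by (P1) the integrand in
\eqref{eq:chords} does not change sign. Hence $Q(t_+)=Q(t_-)$ for almost every
$\theta$. Being monotone on $[0,t_0]$, $Q$ is then constant on the open
interval $U_\theta$ with ends $\rho(t_\pm(\theta))$. This holds for every
$\theta\in(0,\theta_1)$, since the ends move continuously. For the same reason
the union $U$ of the $U_\theta$ is an interval, so $Q$ and $K$ are constant on
$U$. As $\rho$ takes its values on $C$ in $\overline U$, the disk lies in a
band where $K$ is constant.

Suppose now that $\rho(t_+)=\rho(t_-)$ for some $\theta\in(0,\theta_1)$, that
is, $t_+\equiv\pm t_-$ modulo $2t_0$. The plus sign is excluded by
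\eqref{eq:short}. So this chord has ends $t_\pm=c\pm r$, with $c\in t_0\zz$
and $r>0$. Parametrize the half $\theta\geq0$ of $C$ by $t$. Since $f$ is even
about $c$, and the two ends of the chord have the same $\theta$, equation
\eqref{eq:G} gives
\[
\int_0^r\Big(G\big(c+\tau,w(c+\tau)\big)+G\big(c+\tau,w(c-\tau)\big)\Big)\,
d\tau=0.
\]
From $w(t)=w(c)+H\int_c^tf$ we get $w(c+\tau)+w(c-\tau)=2w(c)$. As $G$ is odd
and strictly increasing in $w$, the integrand has everywhere the sign of
$w(c)$. Hence $w(c)=0$. Thus $\ga$ meets the line $t=c$ orthogonally, and is
symmetric about it.
\end{proof}

\begin{lemma}
\label{le:neck}
If $D$ is centered on the shortest parallel, then it lies in a band where $K$
is constant.
\end{lemma}

\begin{proof}
We may take $t_++t_-=2t_0$, and then $0<t<2t_0$ on $C$ by \eqref{eq:short}.
The function $w$ vanishes at the point $(\theta_1,t_0)$, so
$w=H\int_{t_0}^tf$ on $C$, and it has mean zero by symmetry. Since
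$f'(t)=-\int_{t_0}^tKf$, formula \eqref{eq:J} becomes
\[
Jw=H\int_{t_0}^t\big(K(t)-K(\tau)\big)f(\tau)\,d\tau.
\]
On $(0,2t_0)$ the curvature $K$ is an increasing function of $|t-t_0|$. Hence
$w\,Jw\geq0$ on $C$. If $K$ were not constant on $(t_-(0),t_+(0))$, the
inequality would be strict near the top of $C$. Then
$I(w\,\mathbf 1_C)=-\int_Cw\,Jw\,ds<0$, against \eqref{eq:stable}.
\end{proof}

\section{Stable regions}
\label{sec:regions}

Only the transversal curves remain to be described.

\begin{lemma}
\label{le:transversal}
A transversal curve is a geodesic along which $w$ is constant, and it has
least length in its homotopy class. Two disjoint transversal curves differ by
a rotation.
\end{lemma}

\begin{proof}
Orient the curve so that $u>0$. Integrating $\dot w=Hu$ along it we get $H=0$,
so $w$ is constant. The curve meets every parallel, whence $|w|<\min f$. The
$1$-form
\[
w\,d\theta+\sqrt{1-w^2/f^2}\,dt
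\]
is closed, has norm one on $M$, and takes the value $1$ on $\dot\ga$. So no
homotopic curve is shorter.

By \eqref{eq:G}, the curve lifts to a graph $\theta(t)$, $t\in\rr$, with
$\theta'=G(t,w)$. For two curves with different values of $w$, the derivative
of the difference of the graphs is periodic and never zero. That difference
therefore takes a value in $2\pi\zz$, and the curves meet. For equal values of
$w$ the difference is constant.
\end{proof}

For $w=0$ these curves are the vertical geodesics. For $w\neq0$ we call them
\emph{helical geodesics}. We can now prove the classification.

\begin{theorem}
\label{th:main}
Let $M$ be a non-flat rotationally symmetric torus with a horizontal symmetry,
whose Gauss curvature is piecewise continuous and decreases away from the
longest parallel. If $\Om\subset M$ is a stable region, then $\Om$ or its
complement is one of the following:
\begin{itemize}
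\item[i)] a disk whose boundary has constant geodesic curvature, and which is
centered on the longest parallel (so symmetric about it) or lies in a band of
constant Gauss curvature;

\item[ii)] an annulus around the shortest parallel and symmetric about it,
bounded by two parallels on which $K+h^2\leq0$;

\item[iii)] a nonsymmetric annulus $\sph^1\times[t_1,t_2]$, with
$K+h^2\leq4\pi^2/L^2$ on both boundary parallels, and
\begin{equation}
\label{eq:annulus}
\frac{K+h^2}{L}(t_1)+\frac{K+h^2}{L}(t_2)\leq0;
\end{equation}

\item[iv)] a finite union of disjoint annuli, bounded by vertical geodesics or
by rotated copies of one helical geodesic;

\item[v)] an annulus bounded by a parallel on which $K+h^2<0$ and by an
unduloid type curve; the function $(f')^2-ff''-1$ takes both signs on this
curve, unless the curve lies in a band where that function vanishes;

\item[vi)] the disjoint union of a disk as in {\rm i)} and an annulus as in
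{\rm ii)}, with the same geodesic curvature, and with $K+h^2<0$ on the
boundary of the annulus.
\end{itemize}
Moreover, all regions of type {\rm iv)} are stable.
\end{theorem}

\begin{proof}
Passing to the complement if necessary, we assume that $\Sg=\ptl\Om$ has
curvature $H\geq0$ with respect to the inner normal.

\emph{Suppose that all components of $\Sg$ are parallels.} Going up a vertical
geodesic we alternately enter $\Om$, at a parallel with $h=-H$, and leave it,
at a parallel with $h=H$. If $H=0$, by (P2) only the longest and the shortest
parallels are available. If $H>0$, all entries lie in $(0,t_0)$ and all exits
in $(t_0,2t_0)$, so there is one of each. In both cases
$\Om=\sph^1\times[t_1,t_2]$. In \eqref{eq:stable}, the function $\cos\theta$
on either boundary parallel gives $K+h^2\leq f^{-2}=4\pi^2/L^2$ there. The
function equal to $1/L(t_1)$ on the first parallel and to $-1/L(t_2)$ on the
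second gives \eqref{eq:annulus}, which for a symmetric annulus says that
$K+h^2\leq0$. So $\Om$ is of type ii) or iii).

\emph{Suppose that $\Sg$ has an oscillating component $C$.} By
Lemma~\ref{le:two}, the other components are parallels in $\{Q<0\}$, and they
have $|h|=H$. By (P3) there are at most two of them, and if there are two they
are symmetric.

If $C$ is of unduloid type, a vertical geodesic crosses each component of
$\Sg$ exactly once. The total number of crossings is even, so there is exactly
one parallel. By Lemma~\ref{le:unduloid}, $\Om$ is of type v).

If $C$ is of nodoid type, its disk $D$ is as in i), by Lemmas~\ref{le:chords}
and~\ref{le:neck}. Since $H\geq0$, Lemma~\ref{le:shape} shows that $D$ and
$\Om$ have the same inner normal along $C$, and that $H>0$. A disk contains no
parallel, so $D$ is a component of $\Om$. If $\Om\neq D$, then
$\Om\setminus D$ is bounded by parallels. Counting entries and exits as above,
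it is an annulus around the shortest parallel, and we know that its boundary
is symmetric. So $\Om$ is of type i) or vi).

\emph{In the remaining case} $\Sg$ has a transversal component and no
oscillating one. A transversal curve meets every parallel, so all components
are transversal. By Lemma~\ref{le:transversal} they are rotated copies of one
vertical or helical geodesic. They cut $M$ into annuli, and $\Om$ is of
type~iv). Conversely, by the same lemma no deformation shortens the boundary
of a region of type iv), so such a region is stable.
\end{proof}

\begin{remark}
\label{re:helix}
Helical geodesics cannot be omitted from the statement for any $M$. For a
constant $w$ with $|w|<\min f$, the solutions of $\theta'=G(t,w)$ foliate $M$
by geodesics. The leaves are closed, and so embedded, when
$\int_0^{2t_0}G(t,w)\,dt\in2\pi\mathbb Q$. This integral is continuous and
strictly increasing in $w$, so the condition holds for a dense set of values
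of $w$. Any two leaves then bound a stable annulus, which for $w\neq0$ is not
in the list of \cite[Theorem~3.3]{canete}.

These annuli are never isoperimetric. A helical geodesic is longer than
$2t_0$, while vertical annuli have perimeter $4t_0$ and enclose every possible
area. The list of isoperimetric candidates in~\cite{canete} is therefore
unaffected.
\end{remark}

\begin{remark}
The other five types all occur on a single torus of the family in
\cite[Example~2]{canete}. Take $f(t)=\cos t$ on $[0,\pi/3]$ and
$f(t)=6^{-1/2}\cosh\big(3(t_0-t)\big)$ on $[\pi/3,t_0]$, with $t_0$ chosen so
that $f$ is $C^1$, and let $H=1$. The hyperbolic part contains two parallels
with $|h|=1$. Each has length $\pi\sqrt3/2$, and $K+H^2=-8$ on it. Let
$\Gamma$ consist of one or both of them. Let $C$ be a circle of radius $\pi/4$
in the spherical part. Its length is $\pi\sqrt2$, and $K+H^2=2$ on it. If $v$
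has mean zero on $C\cup\Gamma$ and $m=\int_Cv\,ds$, then Wirtinger's
inequality on $C$ and the Cauchy--Schwarz inequality on $\Gamma$ give
\[
I(v)\geq-\frac{2m^2}{\pi\sqrt2}+\frac{8m^2}{\pi\sqrt3}\geq0.
\]
The metric is smooth near these curves, so this is stability. The two
parallels alone give type ii). A circle $C$ with center on the equator gives
type i) alone, and type vi) together with both parallels. With the parallel on
which $h=1$, the circle $t=\pi/4$ gives type iii), and a slightly tilted copy
of it gives type v). The existence of regions of type~v) in \emph{standard}
tori is a separate result of~\cite{canete}, which the classification does not
need and which we do not reprove.
\end{remark}

\end{document}
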